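\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Absence of mean field scaling in the triplet contact process with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional triplet contact process with diffusion (TCPD) is studied
by rigorous probabilistic methods. Mean field theory predicts that the density
$\rho_3$ of triplets, which sets the reaction rate, scales as the cube of the
particle density $\rho$. We prove that this is impossible at every diffusion
rate, even if logarithmic corrections are allowed. During a decay
$\rho\sim t^{-\delta}$ with $0<\delta<1/2$, and in steady states of low
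density, the (time-averaged) ratio $\rho_3/\rho^3$ outgrows every power of
$\log(1/\rho)$. In particular, if $\rho_3\sim t^{-\delta_3}$, then
$\delta_3<3\delta$. The failure of mean field theory in this model had so far
been inferred from simulations and power counting. Our argument does not
determine the value of $\delta$.
\end{abstract}

\noindent{\it Keywords\/}: TCPD, reaction-diffusion models, exponent inequalities, rigorous results
\maketitle

\section{Introduction}

The triplet contact process with diffusion (TCPD) is one of a family of
lattice models in which competition between creation and annihilation produces
a transition to an absorbing state. Interest in this family goes back to
Janssen \cite{janssen} and Grassberger \cite{grass}, who conjectured that such
transitions are highly universal. A convenient way to compare them is the
decay of the particle density at the critical point,
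\begin{equation}
\rho\sim t^{-\delta}.
\end{equation}

If single particles can react, one finds directed percolation (DP), with
$\delta=0.159464(6)$ in one dimension \cite{jensen}. If every reaction needs a
pair, one obtains the pair contact process with diffusion (PCPD), whose class
has long been disputed \cite{review}. Long simulations have given
$\delta=0.165(10)$ \cite{sbpcpd} and $0.173(3)$ \cite{park}.

In the TCPD every reaction needs a triplet. Mean field theory replaces the
density $\rho_k$ of $k$ consecutive particles by $\rho^k$, and predicts
$\rho_k\sim t^{-k/3}$ at the critical point. Three-body collisions are marginal
in one dimension \cite{lee}, so these laws might conceivably hold up to
logarithms. Park, Hinrichsen and Kim \cite{phk} argued by power counting that
fluctuations are relevant, and measured $\delta=0.32(1)$. Kockelkoren and
Chat\'e \cite{kc} found $0.27(1)$. \'Odor \cite{odor03,odor06} found mean field
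values for the exponents of the particle density, although in his data triplets
decay at the same rate as particles. Schram and Barkema \cite{sb} observed, at
diffusion rate $1/2$, that $\rho_2/\rho$ appears to approach a positive
constant. They concluded that mean field theory fails, and estimated
$\delta<0.32$. They also showed that the crossover is extremely slow, which
makes asymptotic conclusions from simulations delicate. The closest rigorous
work that we know concerns monotone models, in which pairs coalesce \cite{ss}
or single particles die \cite{durrett}.

Here, we prove the failure of mean field scaling. The quantity we control is
the triplet density: whenever the density is low and changes slowly,
$\rho_3/\rho^3$ is larger than any power of $\log(1/\rho)$. This holds at all
diffusion rates, for the dynamic as well as the static behavior, and requires
no knowledge of the critical point. It establishes the qualitative conclusion
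of Ref.~\cite{sb}. We do not prove the more precise numerical findings of that
paper, namely the positive limit of $\rho_2/\rho$ and the bound $\delta<0.32$.

\section{Method}

We take the model of Ref.~\cite{sb} on the infinite lattice, with $0<d<1$:
\begin{equation}\label{eq:rates}
\begin{array}{ll}
AAA0\to AAAA,\quad 0AAA\to AAAA & \mbox{each at rate } (1-p)(1-d)/2,\\
AAA\to 000 & \mbox{at rate } p(1-d),\\
A0\leftrightarrow 0A & \mbox{at rate } d.
\end{array}
\end{equation}
The initial state is translation invariant. We write $\rho_k(t)$ for the
probability that $k$ given consecutive sites are occupied, and $\rho=\rho_1$.
Positive constants $c,C$ may change from line to line and depend only on $d$,
unless stated otherwise.

We build the process from independent Poisson clocks. Each bond has a clock of
rate $d$ that exchanges the contents of its two sites. The path followed by the
content of a site under these exchanges is a simple random walk, called a
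{\it stirring path}. Each site $x$ has a clock of rate $1-d$. If it rings while
$x-1,x,x+1$ are occupied, a {\it reaction} occurs at $x$, and an independent
coin selects its outcome. A blocked creation also counts as a reaction. The
particles on the five sites $x-2,\ldots,x+2$ are said to {\it take part} in it.

The proof of our theorem uses only two properties of a reaction. It reads and
changes only these five sites, and it lowers the number of particles with
probability at least $p$. The theorem therefore also covers the version with
$3A\to2A$.

Our main tool is a count of free flights. Consider finitely many particles
during a time interval $[0,T]$. At each reaction, all particles taking part end
a {\it flight}, and all particles on the five sites afterwards begin a new one.
Flights also begin at time $0$ and end at time $T$. During a flight a particle
follows its stirring path. Let $F(\tau)$ be the expected number of flights of
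duration at least $\tau$. Let $B$ be the expected number of particles at time
$0$ plus that at time $T$. A reaction ends at least three flights and begins at
most five, so
\begin{equation}\label{eq:F0}
F(0)\le 5\,\E[\mbox{number of reactions}]+B.
\end{equation}

We need two known facts about stirring. The first is Liggett's inequality
(Proposition VIII.1.7 of \cite{liggett}): for paths starting at distinct sites,
the probability that all lie in a given set at time $t$ is at most the product
of the individual probabilities. Summing over intervals gives, for $\ell\ge1$,
\begin{equation}\label{eq:four}
\Prob(\mbox{four given paths span at most $\ell$ at time $t$})\le C(\ell/\sqrt t)^3 .
\end{equation}

The second concerns three paths. The two gaps between them perform a random
walk on the quadrant, with steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ at rate
$d$ each. Steps that would leave the quadrant are replaced by loops. Like the
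quadrant of the square lattice, this graph has quadratic volume growth and
satisfies the Poincar\'e inequality. By Delmotte's theorem \cite{delmotte},
these properties imply two-sided Gaussian bounds on the transition probability
$Q_t$. In particular, if the paths start with gaps $g$ and span at most
$r\ge2$,
\begin{equation}\label{eq:Q}
Q_t(0,0)\le \frac{C}{1+t},\qquad Q_t(g,0)\ge \frac ct\quad\mbox{for } t\ge r^2 .
\end{equation}

\section{Analytical results}

The main result says that the density can linger at a low level only if
triplets are anomalously abundant.

\begin{theorem}\label{thm}
Fix $0<d<1$, $p_0>0$ and $m\ge0$. There is a $u_0>0$ such that the following
holds for all $p\ge p_0$, all translation invariant initial states and all
$0<u\le u_0$, with $s=\log(1/u)$. If $T\le u^{-3}$,
\begin{equation}\label{eq:hyp}
\rho(t)\ge u \mbox{ on } [0,T],\qquad \rho(0)+\rho(T)\le Tu^3/s^2,
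\end{equation}
then
\begin{equation}\label{eq:main}
\frac1T\int_0^T\rho_3(t)\,\rmd t\ \ge\ u^3s^m .
\end{equation}
\end{theorem}

The origin of time is of course arbitrary. The consequences for the critical
behavior are as follows.

\begin{corollary}\label{cor}
(i) Let $p>0$ and $\rho(t)=t^{-\delta}(\log t)^{O(1)}$ with $0<\delta<1/2$.
For every $m$, the average of $\rho_3$ over $[t,2t]$ eventually exceeds
$t^{-3\delta}(\log t)^m$. Hence, if $\rho_3(t)=t^{-\delta_3}(\log t)^{O(1)}$,
then $\delta_3<3\delta$.

(ii) For $p\ge p_0$, every translation invariant steady state with
$0<\rho\le u_0$ has $\rho_3\ge\rho^3\log^m(1/\rho)$. Hence, if
$\rho\sim(p_c-p)^{\beta}$ and $\rho_3\sim(p_c-p)^{\beta_3}$ up to powers of
logarithms, with $p_c>0$ and $\beta>0$, then $\beta_3<3\beta$.
\end{corollary}

\pf (i) Choose $b$ so that $u=t^{-\delta}(\log t)^{-b}$ satisfies
$u\le\rho\le u(\log t)^{2b}$ on $[t,2t]$ for large $t$. Fix $\kappa$ with
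$2<\kappa<\min(3,1/\delta)$. Since $u^{-\kappa}\ll t$, we can cut $[t,2t]$ into
intervals of length between $u^{-\kappa}/2$ and $u^{-\kappa}$. Since
$\kappa>2$, condition (\ref{eq:hyp}) holds on each of them. Apply the theorem
with $m+3b+1$ in place of $m$. (ii) Take $u=\rho$ and $T=u^{-3}$. \done

The idea behind the theorem is a balance between flights that begin and flights
that end. A collision of three isolated particles uses up three long flights.
It usually returns at most two, unless it creates a large group, and the
members of a large group soon collide again. The balance can thus be maintained
only if many flights are somewhat shorter. Repeating this on many time scales
forces a large total number of reactions. We start with three lemmas.

\begin{lemma}\label{lem:hit}
Let three particles span at most $r\ge2$, and let $t\ge2r^2$. Whatever the rest
of the configuration, at least one of them takes part in a reaction within time
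$t$ with probability at least $c\log(t/r^2)/\log t$.
\end{lemma}

\pf Follow their stirring paths, ignoring reactions. Let $Z$ count the times up
to $t$ at which the paths occupy consecutive sites and the clock of the middle
site rings. At the first such time, either one of the particles has already
taken part in a reaction, or all three react. By (\ref{eq:Q}) and the strong
Markov property,
\[
\E Z=(1-d)\int_0^tQ_v(g,0)\,\rmd v\ge c\log(t/r^2),\qquad
\E[Z\,|\,Z\ge1]\le C\log t .
\]
The ratio of these two expectations is $\Prob(Z\ge1)$. \done

Let $D_{r,a}(t)$ be the largest number of disjoint triples of particles at time
$t$, each of span at most $r$, whose flights have already lasted at least $a$.
For each such triple, one of the flights ends within time $2r^2$ with
probability at least $c/\log r$, either at a reaction or at time $T$.
Integration over $t$ gives
\begin{equation}\label{eq:D}
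\int_0^T\E D_{r,a}(t)\,\rmd t\le Cr^2\log r\;F(a).
\end{equation}

Call a particle {\it $r$-tight} if it belongs to a triple of span at most $r$,
and let $n_r(t)$ count these particles. Take a maximal disjoint family of such
triples made of consecutive particles. In the order along the line, every
$r$-tight particle is within two places of a member of this family. Hence
$n_r\le7D_{r,0}$, and
\begin{equation}\label{eq:tight}
\int_0^T\E n_r(t)\,\rmd t\le Cr^2\log r\;F(0).
\end{equation}

The next lemma adapts a grouping argument that Bramson and Griffeath \cite{bg}
used for coalescing walks.

\begin{lemma}\label{lem:crowd}
There is a $C_0=C_0(d)$ with the following property. Let $k$ particles lie in
an interval of length $\ell\ge2$, let $t\ge4\ell^2$, and let
$k\ge C_0[\log t/\log(t/\ell^2)]^{1/2}$. Whatever the rest of the
configuration, the expected number of them that take part in no reaction within
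time $t$ is at most $k/100$.
\end{lemma}

\pf Let $S(v)$ be this expected number at time $v$, and suppose $S(t)>k/100$.
Let $\ell^2\le v\le t$. By Chebyshev's inequality, a fixed interval of length
$C\sqrt v$ contains all but $k/200$ of the $k$ stirring paths on average. On
average it therefore contains at least $k/200$ of the particles that have not
yet taken part in a reaction.

Cut this interval into at most $k/800$ pieces of length at most
$r=C'\sqrt v/k$. We may take $r\ge2$, because $k\le2\sqrt v$. Grouping these
particles into triples leaves at most two per piece, so we get at least
$k/1200$ disjoint triples on average. By Lemma~\ref{lem:hit},
\[
S(v)-S(v+2r^2)\ge ck/\log t \qquad\mbox{if } v+2r^2\le t .
\]
Each such step multiplies $v$ by $1+2C'^2/k^2$. For $k$ above a constant, at
least $ck^2\log(t/\ell^2)$ steps fit between $\ell^2$ and $t$. Thus
$k\ge ck^3\log(t/\ell^2)/\log t$, which is false if $C_0$ is large. \done

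By the {\it isolated process} we mean the process that starts with a reaction
of one triplet on an otherwise empty lattice. Let $N(t)$ be its number of
particles, and put $q_n(t)=\Prob(3\le N(t)\le n)$. This process may die out or
grow, but it rarely stays at a bounded size.

\begin{lemma}\label{lem:seed}
Let $p\ge p_0$, $\gamma>1$, $t_0\ge2$ and $t_i=t_0^{\gamma^i}$. Then
$\sum_{i\ge0}q_n(t_i)$ is bounded by a constant that depends only on $d$,
$p_0$, $n$ and $\gamma$.
\end{lemma}

\pf Suppose the lattice holds between $3$ and $n$ particles, of span at most
$r$, with $r$ large. By Lemma~\ref{lem:hit}, a reaction occurs within time
$r^4$ with probability at least $c$. The first reaction lowers the particle
number with probability at least $p_0$. The probability that one of the
stirring paths moves farther than $r^5/4$ in this time is at most $Cnr^{-6}$.
So with probability at least $cp_0/2$ we reach, within time $r^4$, a state with
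fewer particles and span at most $r^5$. After at most $n$ repetitions, fewer
than three particles remain. This has probability at least $c'=(cp_0/2)^n$ and
takes time at most $nr^{5^n}$.

The outermost particles advance at a bounded rate, so the span at time $t$
exceeds $t^2$ with probability at most $C/t$. Put $P(t)=\Prob(N(t)\ge3)$, which
is non-increasing, and $\Lambda=5^{n+1}$. Taking $r=t^2$, we obtain for large
$t$
\[
c'\,[q_n(t)-C/t]\le P(t)-P(t^\Lambda).
\]
If $\gamma^j\ge\Lambda$, the right-hand side at $t=t_i$ is at most
$P(t_i)-P(t_{i+j})$. These differences sum to at most $j$. The sum
$\sum_i1/t_i$ and the number of $t_i$ that are not large are bounded as well.
\done

We can now state the balance. Fix $0<\epsilon<1/100$, and let
$K=\lceil C_0/\sqrt\epsilon\,\rceil$. For a time scale $\tau$, define
\begin{equation}\label{eq:scales}
z=\tau^\epsilon,\qquad \theta=z^{20}\tau,\qquad \tau'=z^{21}\tau .
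\end{equation}

\begin{lemma}\label{lem:balance}
Let $u$ be small enough in terms of $d$ and $\epsilon$, and let
$s=\log(1/u)$. Suppose $1\le T\le u^{-3}$ and that all particles start in
$[1,2T^3]$. If $\rme^{\sqrt s}\le\tau\le\rme^s$ and $q_{4K}(\theta)\le1/(16K)$,
then
\begin{equation}\label{eq:balance}
F(\tau')\le45K\left[F(\tau)-F(\tau')+B+F(0)/z+1\right].
\end{equation}
\end{lemma}

\pf Call a flight {\it short} if it lasts less than $\tau$, {\it long} if it
lasts at least $\tau'$, and {\it medium} otherwise. The expected number of
medium flights is $M=F(\tau)-F(\tau')$. We count the long flights according to
where they begin.

Put $w=s^2$. Let $G$ be the event that, for every $h\ge1$, no particle moves
farther than $w\sqrt h$ during any part of a flight of duration at most $h$.
Random walk tail bounds, with a union bound over sites, integer times and
integer $h$, give $\Prob(G^c)\le u^{-C}\rme^{-cs^2}$. The number of flights has
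second moment at most $u^{-C}$, so $G^c$ contributes less than $1$ to
$F(\tau')$. The geometric statements below hold on $G$. Probability estimates
are applied without conditioning on $G$. Note that
$z\ge\rme^{\epsilon\sqrt s}$ exceeds every fixed power of $s$.

\medskip\noindent{\it Step 1: crowded boxes.}
Cut space-time into boxes of width $z^2\sqrt\tau$ and duration $z\tau$, and put
$\ell=3z^2\sqrt\tau$. For a box that opens at time $t$, {\it mark} those
flights that began at a reaction in the box and that, at time $t+2z\tau$, are
still in progress within distance $z^2\sqrt\tau$ of it. Marked flights are not
short, and their particles then lie in an interval of length $\ell$. On $G$,
every long flight that begins at a reaction in the box is marked.

Call the box {\it crowded} if it has more than $K$ marked flights. Let $Y$ be
the number of marked flights, in all crowded boxes, whose particle takes part
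in no reaction for a further time $\theta$. We have $\theta/\ell^2\ge z^{15}$
and $\log\theta\le2\log\tau$, so Lemma~\ref{lem:crowd} applies to each crowded
box and gives
\begin{equation}\label{eq:Y}
\E Y\le F(\tau)/100 .
\end{equation}
On $G$, at most $Y$ long flights begin at reactions in crowded boxes, and at
most $K$ begin at reactions in any other box.

\medskip\noindent{\it Step 2: clusters.}
A {\it link} is a short flight that joins two reactions. A {\it cluster} is a
maximal set of reactions connected by links. Linked reactions are less than
$\tau$ apart in time and at most $w\sqrt\tau+4\le z\sqrt\tau$ apart in space.
Call a cluster {\it small} if it has at most $z$ reactions. A small cluster
lasts less than $z\tau$, spans less than $z^2\sqrt\tau$, and meets at most four
boxes.

A cluster is {\it regular} if
\begin{enumerate}
\item[(a)] it is small;
\item[(b)] every flight that begins or ends in it is a link or is long;
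\item[(c)] at most three long flights end in it.
\end{enumerate}
We bound the number of boxes that meet irregular clusters.

If (a) fails, each reaction of the cluster belongs to a connected set of
$\lfloor z\rfloor+1$ reactions. This set lies in the $3\times3$ array of boxes
centered on the box of that reaction. The number of boxes met by such clusters
is therefore at most $9/z$ times the number of reactions, which gives at most
$3F(0)/z$ on average.

If (b) fails, the cluster touches a medium flight, or a short flight that
begins at time $0$ or ends at time $T$. On average there are at most $2M+B$
such clusters.

\medskip\noindent{\it Step 3: four long flights rarely meet.}
Consider a small cluster for which (c) fails, and choose four long flights that
end in it. Let $t^*$ be the last multiple of $z\tau$ before its first reaction.
The four flights end before $t^*+2z\tau$, so they began before $t^*-2\theta$.
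At time $t^*$ their particles span at most $\ell$.

Introduce the times $U+j\theta$, $j\ge0$, with $U$ independent and uniform on
$[0,\theta)$. One of these times lies in $(t^*-2\theta,t^*-\theta]$, and at
that time the four particles span at most $R=4w\sqrt\theta$. Put
$r=\sqrt\theta/z$. A particle at a given time determines its flight, and hence
the cluster in which that flight ends. We distinguish two cases.

First, one of the four particles may be $r$-tight at that time. By
(\ref{eq:tight}), the expected number of clusters of this kind is at most
\[
\theta^{-1}\int_0^T\E n_r(t)\,\rmd t\le Csz^{-2}F(0).
\]

Otherwise none of them is $r$-tight. An interval of length $r$ contains at most
two particles that are not $r$-tight. The leftmost of the four particles is
$R$-tight, so the number of candidate quadruples at time $U+j\theta$ is at most
$(CR/r)^3n_R=Cw^3z^3n_R$. The stirring paths of the quadruple must span at most
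$\ell$ at some multiple of $z\tau$ that is between $\theta$ and $2\theta$
later. There are at most $z^{19}+1$ such multiples, and
$\ell/\sqrt\theta=3z^{-8}$. By (\ref{eq:four}), the conditional probability of
this is at most $Cz^{-5}$. Using (\ref{eq:tight}) again, the expected number of
clusters of this kind is at most
\[
Cw^3z^{-2}\,\theta^{-1}\int_0^T\E n_R(t)\,\rmd t\le Cw^5sz^{-2}F(0).
\]

The two cases together give at most $F(0)/z$. Combining this with Step~2, the
expected number of boxes that meet an irregular cluster, on $G$, is at most
\begin{equation}\label{eq:irr}
8M+4B+7F(0)/z .
\end{equation}

\medskip\noindent{\it Step 4: regular clusters.}
Call a reaction a {\it seed} if it ends exactly three flights, all of them
long. The expected number of seeds is at most $F(\tau')/3$. Whether a reaction
is a seed is known before its coin is tossed. To each seed we attach the
isolated process that starts from its triplet and uses the same clocks and
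coins. By the strong Markov property, this process has the law described before
Lemma~\ref{lem:seed}.

No link ends at the first reaction of a cluster. By (b) and (c), the first
reaction of a regular cluster is therefore a seed, and its later reactions end
only links. Let the seed occur at time $t_0$, and suppose that at least one
long flight begins in the cluster, so that $t_0+\theta<T$.

Follow the particles whose current flight began in the cluster. If one of them
takes part in a reaction during $(t_0,t_0+\theta]$, its flight is not long, so
it is a link. The reaction then belongs to the cluster, and all particles
taking part in it are among those we follow. These particles thus evolve
exactly as the attached isolated process. By time $t_0+\theta$ all links of the
cluster have ended, and all long flights that began in it are still in
progress. Hence the number of long flights that begin in the cluster equals
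$N(\theta)$.

If $N(\theta)>4K$, at least a quarter of these flights begin in a single box,
which is then crowded. All such clusters together account for at most $4Y$ long
flights. The remaining regular clusters account, on average, for at most
\[
\frac{F(\tau')}3\,\E[N(\theta);\,N(\theta)\le4K]
\le\frac{F(\tau')}3\,[2+4Kq_{4K}(\theta)]\le\frac34F(\tau').
\]

\medskip\noindent{\it Step 5: summation.}
A long flight begins at time $0$, in an irregular cluster, or in a regular
cluster. The irregular clusters contribute at most $Y$, plus $K$ for each box
that they meet. With (\ref{eq:Y}) and (\ref{eq:irr}) we obtain
\[
F(\tau')\le B+\frac{F(\tau)}{20}+K\left[8M+4B+\frac{7F(0)}z\right]+\frac34F(\tau')+1 .
\]
Substituting $F(\tau)=F(\tau')+M$ gives $F(\tau')/5\le9K[M+B+F(0)/z+1]$, which
is (\ref{eq:balance}). \done

\noindent{\it Proof of Theorem~\ref{thm}.}
Suppose that (\ref{eq:main}) fails. Condition (\ref{eq:hyp}) implies
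$T\ge u^{-2}$. Put $L=\lceil T^3\rceil$ and $V=LTu^3$, so that $T^2\le uV$.

Delete all initial particles outside $[1,L]$, and run the resulting finite
system with the same clocks and coins as the infinite one. The effect of the
deletion spreads from the two ends at a bounded mean speed. For $t\le T$, the
finite system therefore has on average $L\rho(t)+O(T)$ particles, both in total
and inside $[1,L]$, and $L\rho_3(t)+O(T)$ triplets. By (\ref{eq:hyp}) and
(\ref{eq:F0}),
\begin{equation}\label{eq:upper}
B\le2V/s^2,\qquad F(0)\le6Vs^m .
\end{equation}

We first bound the number of flights of duration at least $1/u$ from below. The
expected total time spent by particles in $[1,L]$ is at least $3LTu/4$. Of
this, at most $F(0)/u\le LTu/4$ is spent in flights that have so far lasted
less than $1/u$. Cut $[1,L]$ into at most $Lu/8$ pieces of length at most
$r=9/u$. Group the other particles into triples, leaving at most two per piece.
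This gives $\int_0^T\E D_{r,1/u}\,\rmd t\ge LTu/12$, and (\ref{eq:D}) yields
\begin{equation}\label{eq:lower}
F(1/u)\ge cV/s .
\end{equation}

Now let $\gamma=1+21\epsilon$ and $\tau_i=\exp(\gamma^i\sqrt s)$, so that
$\tau_{i+1}=\tau_i'$. Let $I$ be the last index with $\tau_I\le\rme^s=1/u$.
Then $I\ge(\log s)/(42\epsilon)-1$.

The corresponding times $\theta_i=\tau_i^{1+20\epsilon}$ have the form required
in Lemma~\ref{lem:seed}. Hence $q_{4K}(\theta_i)\le1/(16K)$ for all but at most
$J$ indices, where $J$ depends only on $d$, $p_0$ and $\epsilon$. For the other
indices $i<I$, Lemma~\ref{lem:balance} applies. By (\ref{eq:upper}), its error
terms satisfy $B+F(0)/z+1=o(V/s)$ as $u\to0$, while $F(\tau_{i+1})\ge cV/s$ by
(\ref{eq:lower}). Therefore
\[
F(\tau_i)\ge\left(1+\frac1{90K}\right)F(\tau_{i+1}).
\]
At the exceptional indices we use $F(\tau_i)\ge F(\tau_{i+1})$. Multiplying
these inequalities, and recalling that $K\le C/\sqrt\epsilon$, we find
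\[
F(0)\ge\left(1+\frac1{90K}\right)^{I-J}\frac{cV}{s}\ge c_1\,s^{\,c/\sqrt\epsilon-1}\,V .
\]
Here $c_1>0$ depends on $d$, $p_0$ and $\epsilon$, but $c$ depends only on $d$.
Choose $\epsilon$ so that $c/\sqrt\epsilon>m+2$. For small $u$, this
contradicts (\ref{eq:upper}). \done

\section{Summary and conclusion}

We have proved that the one-dimensional TCPD has no mean field critical regime,
at any diffusion rate. The mean field law $\rho_3\sim\rho^3$ for the reaction
rate fails by more than any power of a logarithm, both during a slow decay and
in steady states of low density. When the exponents exist, they satisfy
$\delta_3<3\delta$ and $\beta_3<3\beta$. Mean field behavior seen in a
simulation of $\rho$ and $\rho_3$ must therefore be a transient.

The restriction to slow decay is natural. For pure triplet annihilation, the
renormalization group gives $\rho\sim(\log t/t)^{1/2}$ \cite{lee}, and hence
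$\rho_3\sim\rho^3/\log(1/\rho)$. In that case the density stays near $u$ for a
time of order $s/u^2$, which is only a factor $s$ shorter than
(\ref{eq:hyp}) requires.

One amplitude ratio follows by elementary means. The rates (\ref{eq:rates})
give
\[
\frac{\rmd\rho}{\rmd t}=(1-d)[(1-4p)\rho_3-(1-p)\rho_4].
\]
In the setting of Corollary~\ref{cor}(i), the change in $\rho$ over $[t,2t]$ is
negligible compared with the integral of $\rho_3$. For $p<1$, the ratio of the
averages of $\rho_4$ and $\rho_3$ thus tends to $(1-4p)/(1-p)$. At the estimate
$p_c=0.0951$ of Ref.~\cite{sb}, this is $0.685$. A positive limit here merely
reflects that triplets create quadruplets locally, whereas the divergence of
$\rho_3/\rho^3$ is built up over a growing range of time scales.

The simulations \cite{odor06,sb} point to the much stronger statement that
$\rho$, $\rho_2$ and $\rho_3$ all decay with the same exponent. That remains
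unproved. Our result also does not exclude the value $\delta=1/3$ by itself,
although it shows that this value could not arise from the mean field
factorization. Whether the TCPD belongs to the DP class remains open.

\end{document}
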